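\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title{A Short Proof of the Equivariant Hatcher Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodwillie, Igusa and Ohrt showed that an equivariant form of Hatcher's construction yields a basis for the rational homotopy groups of $\Hc^s(BC_n)$, the stable $h$-cobordism space of the classifying space of a finite cyclic group. We give a short proof, in which the number theory of the original is replaced by the inequality $\sum_{m\ge2}m^{-2}<1$. We also correct the endpoint of the range of dimensions.
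\end{abstract}

\tableofcontents

\section*{Introduction}

Let $C_n\subset\C^*$ be the group of $n$-th roots of unity, and let $\Hc^s(BC_n)$ be the stable $h$-cobordism space of its classifying space. The ranks of the homotopy groups of this space are known from algebraic $K$-theory. For $k>0$ the rank $l_{k,n}$ of $\pi_{2k}\Hc^s(BC_n)$ is the number of elements in the set of integers
\[
A=\begin{cases}
\{a: 0\le a\le n/2\}&\text{if $k$ is even,}\\
\{a: 0<a<n/2\}&\text{if $k$ is odd.}
\end{cases}
\]

When $n=1$, rational generators come from Hatcher's map $G/O\to\Hc^s(*)$. This goes back to B\"okstedt \cite{Bok}, and Igusa later proved it by means of higher torsion \cite{Ibook,Iax}. Goodwillie, Igusa and Ohrt \cite{GIO} treated all $n$. Write $G_n(N)$ for the monoid of $C_n$-equivariant homotopy equivalences $S^{2N-1}\to S^{2N-1}$, and $G_n(N)/U(N)$ for the homotopy fiber of $BU(N)\to BG_n(N)$. They constructed maps
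\[
\Delta^a:G_n(N)/U(N)\to\Hc^s(BC_n),\qquad a\in\Z/n,
\]
and their theorem, on which Ohrt's classification of twisted torsion invariants \cite{Ohrt} depends, is the following.

\begin{MainTheorem}
If $N>k>0$, then the maps $\Delta^a$ with $a\in A$ induce an isomorphism
\[
\pi_{2k}(G_n(N)/U(N))^{l_{k,n}}\otimes\Q\ \cong\ \pi_{2k}\Hc^s(BC_n)\otimes\Q .
\]
\end{MainTheorem}

The arXiv version of \cite{GIO} has the hypothesis $N\ge k$. But for $N=k$ an Euler class obstruction makes the left side zero, so that the assertion is false unless $l_{k,n}=0$, in which case it is trivial (Remark \ref{sharp}). Thus we prove the theorem in every case in which it holds.

The only earlier proof that we know is the one in \cite{GIO}. We keep its plan, which is to detect the classes by higher torsion, and we assume the same background: the rank calculation of Waldhausen and Borel, the formal properties of torsion, and Igusa's formula for lens space bundles. Everything specific to $G_n(N)$ and to the torsion and independence of the Hatcher classes is proved here.

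The main difference is in the proof of linear independence. In \cite[\S4.2]{GIO} this is reduced to the invertibility of a matrix of polylogarithms, which is established by two inductions on $n$ involving the Kubert identity, Gauss sums and the non-vanishing of Dirichlet $L$-values. We observe instead that the first coefficient of the polylogarithm series outweighs all the others together, and evaluate at a point where a certain function is largest. This is the familiar principle of diagonal dominance. Estimates of the same kind are standard for systems of dilated periodic functions; see \cite{BBCDG}, and \cite{HLS} for the general theory. A second difference is that we do without the stable monoid $G_n$ and the Pontryagin--Thom calculation of its homotopy groups. A short form of the obstruction argument sketched in \cite[\S3.1]{GIO} is enough.

\subsection*{Outline of the paper}

The first two sections state the background on $h$-cobordisms and on torsion. In the third section we find the rank of $\pi_{2k}(G_n(N)/U(N))$ and recall the maps $\Delta^a$. In the fourth we compute their torsion and prove independence. The integers $n,k,N\ge1$ are fixed throughout. We write $S=S^{2N-1}$, $L=S/C_n$ and $B=S^{2k}$.

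\section{Review of stable $h$-cobordism spaces}\label{hcob}

For a compact smooth manifold $X$, the space $\Hc(X)$ classifies bundles of $h$-cobordisms on $X$. There are two basic operations on such bundles.
\begin{enumerate}
\item[(i)] Given a vector bundle on $X$, extend it over the cobordisms and pass to its disk bundle.
\item[(ii)] Given a codimension zero embedding $X\subset X'$, glue the cobordisms onto the top of the trivial cobordism $X'\times I$.
\end{enumerate}
The stable space $\Hc^s(X)$ is the colimit of the spaces $\Hc(X\times D^M)$ under (i). A map $X\to X'$ acts on stable spaces as follows: deform it to an embedding in some $X'\times D^M$, apply (i) to the normal bundle, and then apply (ii). Finally, $\Hc^s(BC_n)$ is the colimit of $\Hc^s$ of the lens spaces $S^{2j-1}/C_n$. Corners are rounded wherever necessary.

Waldhausen's theorems \cite{Wal,WJR} identify $\pi_{2k}\Hc^s(BC_n)\otimes\Q$ with $K_{2k+1}(\Z[C_n])\otimes\Q$. By Borel's theorem \cite{Bor}, its dimension is the number of irreducible real representations of $C_n$ if $k$ is even, and the number of those of complex type if $k$ is odd. In other words:

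\begin{Theorem}[Waldhausen, Borel]\label{rank}
The dimension of $\pi_{2k}\Hc^s(BC_n)\otimes\Q$ is $|A|$.
\end{Theorem}

\section{Review of higher torsion}

\subsection{Formal properties}

Let $E\to B=S^{2k}$ be a smooth bundle with compact orientable fibers, and let $\F$ be a unitary local system of rank one on $E$. Since $B$ is simply connected, the Igusa--Klein torsion
\[
\tau(E;\F)\in H^{2k}(B;\R)=\R
\]
is defined. It has the following properties \cite{Ibook,Imem,Ohrt}. We leave $\F$ and its restrictions and pullbacks out of the notation.

\medskip\noindent
\emph{Naturality.} Torsion is a characteristic class. In particular it vanishes for trivial bundles.

\medskip\noindent
\emph{Additivity.} If $E$ is a union of subbundles $E_1$ and $E_2$ whose fibers meet in a codimension zero submanifold of their boundaries, then
$\tau(E)=\tau(E_1)+\tau(E_2)-\tau(E_1\cap E_2)$.

\medskip\noindent
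\emph{Stability.} If $E'\to E$ is a linear disk bundle, then $\tau(E')=\tau(E)$.

\subsection{Torsion of $h$-cobordism bundles}

A local system on an orientable $X$ extends uniquely over any bundle of $h$-cobordisms on $X$. By naturality, torsion then defines a homomorphism $\pi_{2k}\Hc(X)\to\R$. Operation (i) preserves torsion by stability. Operation (ii) preserves it by additivity, because it attaches a trivial bundle along a trivial bundle. So these homomorphisms pass to the stable spaces and are natural in $X$.

For $z\in C_n$, let $\F_z$ be the local system on $BC_n$ on which the generator $e^{2\pi i/n}$ acts by $z$. We obtain homomorphisms
\[
\tau_z:\pi_{2k}\Hc^s(BC_n)\otimes\Q\to\R .
\]
The map $Ba:BC_n\to BC_n$ induced by the $a$-th power homomorphism pulls $\F_z$ back to $\F_{z^a}$. Hence
\begin{equation}\label{power}
\tau_z\circ\Hc^s(Ba)_*=\tau_{z^a}.
\end{equation}

\subsection{Torsion of linear lens space bundles}

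For a complex vector bundle $\xi$ on $B$, let $\ch(\xi)$ be the value of its Chern character on the fundamental class. Let $S(\xi)$ be its unit sphere bundle, and put $L(\xi)=S(\xi)/C_n$. The covering $S(\xi)\to L(\xi)$ determines local systems $\F_z$ on $L(\xi)$. The following formula is from \cite{Ibook}; see also \cite[\S3]{Imem}.

\begin{Theorem}[Igusa]\label{lens}
For every $z\in C_n$ we have $\tau(L(\xi);\F_z)=-n^k\ch(\xi)\,\varphi(z)$, where $\varphi$ is the real polylogarithm
\[
\varphi(z)=\sum_{m=1}^\infty\frac{\Re(i^{-k}z^m)}{m^{k+1}} .
\]
\end{Theorem}

\section{The generalized Hatcher maps}

\subsection{The space $G_n(N)/U(N)$}

An element of $\pi_{2k}(G_n(N)/U(N))$ is represented by a complex vector bundle $\xi$ of rank $N$ on $B$, together with an equivariant fiber homotopy equivalence $S(\xi)\to S\times B$. We denote the element by $\xi$ as well.

\begin{Proposition}\label{source}
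If $N>k$, then $\pi_{2k}(G_n(N)/U(N))$ has rank one and contains an element $\xi$ with $\ch(\xi)\ne0$.
\end{Proposition}

\begin{proof}
Consider the exact sequence
\begin{equation}\label{les}
\pi_{2k}G_n(N)\to\pi_{2k}(G_n(N)/U(N))\to\pi_{2k}BU(N)\to\pi_{2k-1}G_n(N).
\end{equation}
By Bott's theorem $\pi_{2k}BU(N)\cong\Z$, and $\ch$ is injective on this group. The outer groups are finite by the next lemma.
\end{proof}

\begin{Lemma}\label{finite}
If $q>0$ and $q\ne2N-1$, then $\pi_q(G_n(N),\mathrm{id})$ is finite.
\end{Lemma}

\begin{proof}
Dividing by $C_n$ takes an element of this group to a homotopy class, relative to the boundary, of maps $L\times D^q\to L$ that agree with the projection on $L\times\partial D^q$. This is injective, because relative homotopies lift uniquely, and hence equivariantly, along the covering $S\to L$.

The space $L$ is simple, since $\pi_1L$ is abelian and the deck transformations of $S$ are homotopic to the identity. So ordinary obstruction theory \cite[\S4.3]{Hat} applies: at the $m$-th stage of the Postnikov tower of $L$, a relative homotopy class has at most as many lifts as there are elements in
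\[
H^m(L\times D^q,L\times\partial D^q;\pi_mL)\cong H^{m-q}(L;\pi_mL).
\]
These groups vanish for large $m$, and all of them are finite. Indeed, if $m\ne2N-1$, then $\pi_mL$ is finite by Serre's theorem. If $m=2N-1$, then $\pi_mL\cong\Z$, and $H^{m-q}(L;\Z)$ is finite because $m-q$ is neither $0$ nor $2N-1$.
\end{proof}

\begin{Remark}\label{sharp}
If $N\le k$, then $\pi_{2k}(G_n(N)/U(N))$ is finite. For the first group in \eqref{les} is still finite. Moreover a fiber homotopically trivial sphere bundle has a section, so the image of the middle map lies in the image of $\pi_{2k}BU(N-1)$, which is finite because $N-1<k$. For example, take $n=3$ and $N=k=1$. The monoid $G_3(1)$ deformation retracts onto $U(1)$, so $G_3(1)/U(1)$ is contractible, whereas $\pi_2\Hc^s(BC_3)$ has rank one.
\end{Remark}

\subsection{The maps $\Delta^a$}

We recall the definition from \cite[\S3.2]{GIO}, over the base $B=S^{2k}$. Let $\xi\in\pi_{2k}(G_n(N)/U(N))$. Dividing by $C_n$ gives a fiber homotopy equivalence $L(\xi)\to L\times B$. Put $P=L\times D^M$ with $M$ large, and deform this equivalence to a fiberwise smooth embedding of $L(\xi)$ in the interior of $P\times B$. Let $V\subset P\times B$ be a closed fiberwise tubular neighborhood of the image. Join two trivial bundles by a neck with cross-section $V$:
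\begin{equation}\label{neck}
E(\xi)=\bigl(P\times B\times[0,\tfrac13]\bigr)\ \cup\ \bigl(V\times[\tfrac13,\tfrac23]\bigr)\ \cup\ \bigl(P\times B\times[\tfrac23,1]\bigr).
\end{equation}
This is a bundle of $h$-cobordisms on $P\times0$, and $\Delta^1_*\xi$ is its class in $\pi_{2k}\Hc^s(BC_n)$. The other maps are $\Delta^a=\Hc^s(Ba)\circ\Delta^1$.

Formula \eqref{neck} is the second of the two descriptions in \cite{GIO} (Remark 3.3 there). The first attaches $W\times I$ to a trivial cobordism, where $W$ is the closed complement of $V$ in $P\times B$. They agree because $E(\xi)$ is the union of $W\times[\frac23,1]$ with the trivial cobordism $(P\times B\times[0,\frac13])\cup(V\times I)$.

\section{Proof of the Main Theorem}

Assume $N>k$. By Proposition \ref{source} and Theorem \ref{rank}, both sides of the asserted isomorphism have dimension $|A|$. So it is enough to choose $\xi$ with $\ch(\xi)\ne0$ and prove that the classes $\Delta^a_*\xi$, $a\in A$, are linearly independent over $\Q$.

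\subsection{The torsion of $\Delta^a_*\xi$}

The following formula is that of \cite[Lemma 4.3]{GIO}. We read it off from \eqref{neck}.

\begin{Lemma}\label{torsion}
For every $z\in C_n$ we have $\tau_z(\Delta^a_*\xi)=n^k\ch(\xi)\,\varphi(z^a)$.
\end{Lemma}

\begin{proof}
By \eqref{power} we may take $a=1$. The two outer pieces of \eqref{neck} are trivial bundles, and each meets the neck in a copy of $V$, which is a linear disk bundle over $L(\xi)$. Additivity and stability give
\[
\tau(E(\xi))=\tau(V\times[\tfrac13,\tfrac23])-2\tau(V)=-\tau(L(\xi)).
\]
The map $L(\xi)\to L$ is covered by an equivariant map, so it pulls $\F_z$ back to $\F_z$. Now apply Theorem \ref{lens}.
\end{proof}

\subsection{Linear independence}

Suppose that $\sum_{a\in A}y_a\Delta^a_*\xi=0$ with $y_a\in\Q$. Define $f:C_n\to\R$ by
\[
f(z)=\sum_{a\in A}y_a\Re(i^{-k}z^a).
\]
Applying $\tau_z$ to the relation and using Lemma \ref{torsion}, we find that
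\[
0=\sum_{a\in A}y_a\varphi(z^a)=f(z)+\sum_{m\ge2}\frac{f(z^m)}{m^{k+1}}\qquad\text{for all }z\in C_n .
\]
Choose $z$ so that $|f(z)|$ is as large as possible. Then
\[
|f(z)|\le|f(z)|\sum_{m\ge2}\frac1{m^2},\qquad\text{while}\qquad
\sum_{m\ge2}\frac1{m^2}<\sum_{m\ge2}\frac1{m(m-1)}=1 .
\]
Therefore $f$ vanishes identically. That is,
\[
0=2i^kf(z)=\sum_{a\in A}y_a\bigl(z^a+(-1)^kz^{-a}\bigr)\qquad\text{for all }z\in C_n .
\]
The $n$ characters of $C_n$ are linearly independent, and the subsets $\{a,-a\}$ of $\Z/n$, for $a\in A$, are pairwise disjoint. The coefficient of the character $z^a$ in this sum is $y_a$, unless $2a\equiv0\pmod n$. That happens in $A$ only when $k$ is even, and then the coefficient is $2y_a$. Hence every $y_a$ is zero, and the Main Theorem is proved.\qed

\end{document}
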